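\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\Sdd}{{S^{[d]}}}
\newcommand{\Kd}{{K3^{[d]}}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RRR}{{\mathcal R}}

\title[Regular Lagrangian fibrations]{Regular Lagrangian fibrations on punctual Hilbert schemes and other irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

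\begin{document}

\begin{abstract}
A nonzero divisor class of Bogomolov--Beauville square $0$ on an irreducible symplectic variety $V$ gives a Lagrangian fibration on some birational model of $V$. For $b_2(V)\geq5$, we prove that $V$ itself then has a Lagrangian fibration, apart from finitely many Picard lattices in each dimension. For the Hilbert scheme of $d$ points on a K3 surface $S$ of any Picard number $r$, it suffices that $|\det\Pic S|>Cd^{r+2}$. The exponent is optimal for every $r$ for which exceptions exist. The main step uses the spectral gap of congruence subgroups to show that if $\Pic V$ has rank at least $3$ and large determinant, then all the symplectic birational models of $V$ are isomorphic.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A K3 surface carries an elliptic pencil exactly when its Picard lattice is {\em isotropic}, that is, contains a nonzero class of square $0$. The higher-dimensional counterparts of K3 surfaces are the irreducible symplectic varieties, such as the punctual Hilbert schemes $\Sdd$ of a K3 surface $S$ \cite{Beau}. For them, the intersection form is replaced by the Bogomolov--Beauville form, and elliptic pencils by Lagrangian fibrations. All varieties in this paper are complex and projective, and symplectic varieties are nonsingular.

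Markushevich \cite{Mark} pointed out that the literal analogue of the above criterion is false: $\Sdd$ may have an isotropic Picard lattice and no fibration. He therefore considered {\em rational} Lagrangian fibrations, which become regular on another symplectic birational model. For $\Pic S=\ZZ H$ and $H^2=(2d-2)m^2$, $m\geq2$, he constructed one by mapping $\Sdd$ birationally onto a moduli space of twisted sheaves supported on curves in a second K3 surface. Sawon \cite{S} obtained this independently and showed, with an argument of Yoshioka, that in this case the map is an isomorphism.

The existence problem for rational fibrations is now solved. Bayer and Macr\`\i\ \cite{BM} settled it for moduli spaces of sheaves on K3 surfaces, and Markman \cite{Mar-2} and Matsushita \cite{Mat} for all varieties of {\em type $\Kd$}, that is, deformations of $\Sdd$. Recently, Engel--Mauri \cite{EM} and OpenAI \cite{OAI} proved that a {\em nef} isotropic class defines a Lagrangian fibration on any irreducible symplectic variety. These theorems do not say whether a given variety has a nef isotropic class. For $\Sdd$ with $\Pic S=\ZZ H$, Qin and Sawon \cite{QS} proved that the rational fibration, if there is one, is regular once $H^2$ is large compared to $d$.

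In this article we show that the literal analogue of the K3 criterion is true up to finitely many exceptions, for all Picard numbers and all deformation classes with $b_2\geq5$. {\em In each dimension there is a finite list of lattices such that, if $b_2(V)\geq5$ and $\Pic V$ is not in the list, then $V$ has a regular Lagrangian fibration if and only if $\Pic V$ is isotropic} (Corollary \ref{finite}). For Picard number $\rho\geq3$ this comes from a stronger statement, Theorem \ref{main}. Let $D(V)$ be the absolute value of the determinant of the lattice of integral Hodge classes in $H_2(V)$, and let $-\mu$ be a lower bound for the squares of the primitive extremal classes of curves in the deformation class of $V$. If
$$
D(V)>\bigl(2^{21}(\rho-2)^3\mu\bigr)^{\rho},
$$
then {\em every symplectic birational model of $V$ is isomorphic to $V$}. Every rational Lagrangian fibration then becomes regular after a birational self-map of $V$.

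For Hilbert schemes, we obtain a biregular version of Markushevich's theorem in every Picard number (Corollary \ref{hilb}). {\em There is an absolute constant $C$ such that, if $S$ has Picard number $r$, $\Pic\Sdd$ is isotropic and}
$$
|\det\Pic S|>Cd^{\,r+2},
$$
{\em then $\Sdd$ is isomorphic to a moduli space of twisted sheaves on a K3 surface, fibered over $\PP^d$ by the support map.} The case $r=1$ is the theorem of Qin and Sawon, with a different explicit bound. The new cases are $r\geq2$.

The exceptions cannot be removed, and the bounds have the right order in $d$. If $r\geq5$, then $S$ is elliptic and $\Sdd$ is fibered over $(\PP^1)^{(d)}=\PP^d$. For each $r\leq4$ and infinitely many $d$, we construct $S$ with $|\det\Pic S|\geq cd^{\,r+2}$ such that $\Sdd$ has a rational Lagrangian fibration but no regular one (Theorem \ref{sharp-hilb}). For varieties of type $\Kd$, our bounds on $D(V)$ are of order $d^6$ if $\rho=2$ and $d^\rho$ if $3\leq\rho\leq21$, and all these exponents are optimal too (Proposition \ref{sharp-type}). We do not optimize the constants or list the exceptional lattices.

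Here is the idea of the proof. The ample cones of the birational models of $V$ are chambers of an arrangement of hyperplanes in a hyperbolic space. If $D(V)$ is large, then the normal vectors of the hyperplanes near any given point lie in a proper subspace. It follows that most geodesics issuing from a point well inside a chamber stay in it for a long time. By the spectral gap, the chamber must then fill more than half of the quotient of the hyperbolic space by a congruence group of monodromy operators. So there is only one orbit of chambers, and the Torelli theorem applies.

The use of the spectral gap is borrowed from the finiteness theorems for arithmetic reflection groups \cite{LMR}, \cite{ABSW}; see also \cite{DV} on nonseparating mirrors in congruence manifolds. Bounding a determinant by means of nearby walls goes back to Nikulin's work on reflection groups. For consequences of that work for elliptic pencils on K3 surfaces and for birational automorphisms of symplectic varieties, see \cite{N-2} and \cite{ASV}. Our hyperplanes need not be mirrors of reflections, and we use no bound on the angles between them.

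Section 1 collects known results on symplectic varieties. Section 2 gives the arithmetic input. In Section 3 we prove the transitivity on chambers, and in Section 4 the main theorem and its corollaries. Section 5 contains the examples.

\section{Preliminaries}

Let $V$ be an irreducible symplectic variety of dimension $2d$ and Picard number $\rho$. We always assume that $b_2(V)\geq5$, which is automatic if $\rho\geq3$. A (regular) {\em Lagrangian fibration} is a surjective morphism $V\to B$ whose generic fiber is connected and Lagrangian. A {\em rational Lagrangian fibration} is the composite of a birational map from $V$ to an irreducible symplectic variety $W$ and a Lagrangian fibration on $W$.

We denote the Bogomolov--Beauville form by $q$ and its bilinear form by $(\cdot,\cdot)$. It embeds the dual lattice $H^2(V,\ZZ)^\vee=H_2(V,\ZZ)/\mathrm{torsion}$ into $H^2(V,\QQ)$. Put
$$
N_1(V)=H^2(V,\ZZ)^\vee\cap(\Pic V\otimes\QQ),\qquad D(V)=|\det N_1(V)|,
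$$
and let $\iota$ be the index of $H^2(V,\ZZ)$ in its dual. The index of $\Pic V$ in $N_1(V)$ divides $\iota$, so
\begin{equation}\label{compare}
D(V)\leq|\det\Pic V|\leq\iota^2D(V).
\end{equation}
Let $\Pos(V)$ be the component of $\{q>0\}\subset\Pic V\otimes\RR$ containing the ample cone $\Amp(V)$. We call an isometry $H^2(W,\ZZ)\to H^2(V,\ZZ)$ {\em admissible} if it is a parallel transport operator and respects the Hodge structures. Such an isometry maps $\Pos(W)$ onto $\Pos(V)$.

\begin{theorem}[Huybrechts, Verbitsky, Markman]\label{torelli}
(i) A birational map between irreducible symplectic varieties induces an admissible isometry.

(ii) An admissible isometry which takes an ample class to an ample class is induced by an isomorphism.

(iii) The monodromy group of $V$ has finite index in $O(H^2(V,\ZZ))$.
\end{theorem}

\begin{proof}
See \cite{Ver} and \cite{Mar-1}, Theorem 1.3 and Section 3. For (iii), see also \cite{BL}, Theorem 8.2.
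\end{proof}

Let $\RRR(V)$ be the set of primitive vectors of $N_1(V)$ which are MBM classes in the sense of \cite{AV-1}. They have negative square. The hyperplanes $R^\perp$, $R\in\RRR(V)$, are called {\em walls}, and the components of their complement in $\Pos(V)$ are called {\em chambers}. We need only the following properties.

\begin{theorem}[Amerik--Verbitsky]\label{mbm}
(i) An admissible isometry maps $\RRR(W)$ onto $\RRR(V)$.

(ii) $\Amp(V)$ is a chamber. Every chamber is the image of $\Amp(W)$ under an admissible isometry, for some $W$ birational to $V$.

(iii) There is $\mu>0$, depending only on the deformation class of $V$, such that $q(R)\geq-\mu$ for all $R\in\RRR(V)$.
\end{theorem}

\begin{proof}
For (i) and (ii), see \cite{AV-1}, Sections 5 and 6, and also \cite{Mon}. For (iii), see \cite{AV-2}, \cite{AV-3}.
\end{proof}

We fix such a $\mu$ for each deformation class. By Fujiki's formula, the pullback of an ample class under a Lagrangian fibration is nef and isotropic. The converse is the following theorem.

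\begin{theorem}[\cite{EM}, Theorem 1.2; \cite{OAI}]\label{syz}
Let $l\in\Pic V$ be nonzero and nef, with $q(l)=0$. Then a multiple of $l$ is the pullback of an ample class under a Lagrangian fibration.
\end{theorem}

For type $\Kd$ this was proved in \cite{BM}, \cite{Mar-2}, \cite{Mat}, so our results on that type do not depend on \cite{EM}, \cite{OAI}.

Let now $V$ be of type $\Kd$, $d\geq2$, so that $\iota=2d-2$. Markman (\cite{Mar-1}, Corollary 9.5) defines an embedding of $H^2(V,\ZZ)$ into the even unimodular lattice $\tilde\Lambda$ of signature $(4,20)$, compatible with parallel transport. Its image is $v^\perp$, where $v$ is primitive and $v^2=2d-2$. Let $\Lambda(V)$ be the saturation of $\Pic V\oplus\ZZ v$ in $\tilde\Lambda$. The orthogonal projection to $v^\perp\otimes\QQ$ maps $\Lambda(V)$ onto $N_1(V)$ with kernel $\ZZ v$. Hence
\begin{equation}\label{det}
D(V)=|\det\Lambda(V)|/(2d-2).
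\end{equation}
For $V=\Sdd$, let $2e$ be the class of the exceptional divisor of the Hilbert--Chow map. Then $q(e)=2-2d$, and there are orthogonal decompositions
$$
\Pic\Sdd=\Pic S\oplus\ZZ e,\qquad N_1(\Sdd)=\Pic S\oplus\ZZ\tfrac{e}{2d-2}.
$$
In this case $\Lambda(V)=\ZZ\oplus\Pic S\oplus\ZZ$ is the algebraic Mukai lattice of $S$, with $v=(1,0,1-d)$ and $e=\pm(1,0,d-1)$.

\begin{theorem}[Bayer--Macr\`\i, Bayer--Hassett--Tschinkel, Mongardi]\label{bht}
Let $V$ be of type $\Kd$.

(i) If $a\in\Lambda(V)$ satisfies $a^2\geq-2$ and $|(a,v)|\leq d-1$, then the linear form $(a,\cdot)$ does not take both positive and negative values on the nef cone.

(ii) One can take $\mu=(d+3)/2$.
\end{theorem}

\begin{proof}
If $(a,\cdot)$ is positive on a nef class, then it is positive on some ample class, and the projection of $a$ lies in the Mori cone by \cite{BHT}, Theorem 1. This gives (i). By Theorem \ref{mbm} (ii), each $R\in\RRR(V)$ corresponds to the primitive generator of an extremal ray on some $W$. So (ii) follows from \cite{BHT}, Proposition 2; see also \cite{Mon}.
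\end{proof}

Finally, here is the general form of the construction of Markushevich and Sawon.

\begin{theorem}[\cite{BM}, Theorem 1.5 and Section 11]\label{bm}
If $\Pic\Sdd$ is isotropic, then there are a K3 surface $M$ and $\alpha\in\Br(M)$ such that $\Sdd$ is birational to a moduli space $W$ of stable $\alpha$-twisted sheaves of pure dimension $1$ on $M$. The variety $W$ is irreducible symplectic, and its support map is a Lagrangian fibration over $\PP^d$.
\end{theorem}

\section{Congruence subgroups and spherical means}

Both statements of this section are consequences of known theorems. By a {\em congruence subgroup} of an algebraic group $G$ over $\QQ$ we mean the intersection of $G(\QQ)$ with a compact open subgroup of the group of finite adelic points.

\begin{lemma}\label{csp}
Let $\rho\geq3$ and $n\geq1$. There is a congruence subgroup of $\Spin(\Pic V\otimes\QQ)$ which acts on $H^2(V,\ZZ)$ by admissible isometries congruent to the identity modulo $n$.
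\end{lemma}

\begin{proof}
The form $q$ has signature $(3,b_2-3)$ with $b_2\geq5$. Hence $G=\Spin(H^2(V,\QQ))$ is absolutely almost simple, simply connected and of real rank at least $2$. It is isotropic over $\QQ$ by Meyer's theorem. Its congruence kernel is therefore central (\cite{Rag}; see also \cite{Kn}). As $G(\RR)$ is not topologically simply connected, this kernel is trivial (\cite{PR}, Section 3.5 and Theorems 2, 3). Thus every arithmetic subgroup of $G(\QQ)$ contains a congruence subgroup.

By Theorem \ref{torelli} (iii), the elements of $G(\QQ)$ which act as monodromy operators congruent to the identity modulo $n$ form an arithmetic subgroup. Take a congruence subgroup in it and intersect it with $\Spin(\Pic V\otimes\QQ)$. The resulting group acts trivially on $(\Pic V)^\perp$, so it respects the Hodge structure.
\end{proof}

Let $N$ be a rational quadratic space of signature $(1,m)$, $m\geq2$. A sheet $\HH$ of the hyperboloid $\{(x,x)=1\}\subset N_\RR$ is a hyperbolic space of dimension $m$. Let $\Gamma\subset\Spin(N)$ be a congruence subgroup. The quotient $\Gamma\backslash\HH$ has finite volume, which we normalize to $1$. For a function $f$ on $\Gamma\backslash\HH$, let $A_tf(x)$ be the mean value of its lift over the sphere of radius $t>0$ centered at $x\in\HH$.

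\begin{proposition}\label{gap}
If $f\in L^2(\Gamma\backslash\HH)$ is real and $\int f=0$, then
$$
\int f\cdot A_tf\leq2\exp(-t/4)\int f^2.
$$
\end{proposition}

\begin{proof}
Choose a rational subspace $N'\subset N$ of signature $(1,2)$ and a point $o\in\HH\cap N'_\RR$. Put $G=\Spin(N)$ and $G'=\Spin(N')$. Then $G'$ is the norm one group of an indefinite quaternion algebra over $\QQ$, and $G'(\RR)\simeq SL_2(\RR)$.

The automorphic dual of $G'$ is the closure of the union of the supports of the representations $L^2(\Gamma'\backslash G'(\RR))$, where $\Gamma'$ runs over the congruence subgroups. By Selberg's theorem and the Jacquet--Langlands correspondence (\cite{Sel}, \cite{JL}; see \cite{Vig}), each nontrivial spherical representation in it has Laplace eigenvalue at least $3/16$. We write this eigenvalue as $\sigma(1-\sigma)$ with $1/4\leq\operatorname{Re}\sigma\leq1/2$. By the restriction theorem of Burger and Sarnak (\cite{BS}, Theorem 1.1), the representation of $G'(\RR)$ on $L^2(\Gamma\backslash G(\RR))$ is supported on the automorphic dual of $G'$. By Moore's theorem \cite{Moo}, its only invariant vectors are the constants.

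View $f$ as a vector of $L^2(\Gamma\backslash G(\RR))$ fixed by the stabilizer of $o$. If $g\in G'(\RR)$ moves $o$ by the distance $t$, then $\int f\cdot A_tf$ is the matrix coefficient $\langle gf,f\rangle$. By the above, it is an integral of the spherical functions
$$
\varphi_\sigma(t)=\frac1\pi\int_0^\pi(\cosh t+\sinh t\cos\theta)^{-\sigma}d\theta,\qquad \tfrac14\leq\operatorname{Re}\sigma\leq\tfrac12,
$$
against a positive measure of mass $\int f^2$. For real $\sigma$, the function $\sigma\mapsto\varphi_\sigma(t)$ is convex and symmetric about $1/2$. So $|\varphi_\sigma|\leq\varphi_{\operatorname{Re}\sigma}\leq\varphi_{1/4}$ in our range. Finally,
$$
\cosh t+\sinh t\cos\theta\geq\exp(t)\cos^2(\theta/2)\geq\exp(t)(1-\theta/\pi)^2,
$$
which gives $\varphi_{1/4}(t)\leq2\exp(-t/4)$.
\end{proof}

\section{The chambers of a sparse arrangement}\label{sparse}

We keep the notation $N,m,\HH,\Gamma$ and define $s>0$ by
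\begin{equation}\label{s}
\exp(2s)=128(m-1).
\end{equation}
A hyperplane of $\HH$ has the form $\HH\cap w^\perp$ with $(w,w)=-1$. The hyperbolic sine of its distance from $x\in\HH$ is $|(x,w)|$.

Consider a locally finite set of hyperplanes, called walls. We say that a wall is {\em near} $x$ if its distance from $x$ is at most $3s$. We call the arrangement {\em sparse} if, for every $x\in\HH$, the normal vectors of the walls near $x$ do not span $N_\RR$.

In this section the arrangement is assumed to be sparse. Let $\Omega$ be a chamber, that is, a component of the complement of the walls. Let $\Omega^\circ$ be the open set of its points at distance greater than $s$ from all walls.

\begin{lemma}\label{escape}
(i) The set $\Omega^\circ$ is nonempty.

(ii) For every $x\in\Omega^\circ$, more than $4/5$ of the sphere of radius $2s$ centered at $x$ lies in $\Omega^\circ$.
\end{lemma}

\begin{proof}
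Choose the unit normals $w$ of the walls to be positive on $\Omega$. Fix $x\in\Omega$ and give $x^\perp$ the Euclidean product $\langle\cdot,\cdot\rangle=-(\cdot,\cdot)$. The sphere of radius $2s$ consists of the points
$$
y_\xi=x\cosh2s+\xi\sinh2s,\qquad\xi\in x^\perp,\ |\xi|=1.
$$
A wall which is not near $x$ does not separate $x$ from $y_\xi$, and its distance from $y_\xi$ is greater than $s$. So only the walls near $x$ matter. If there are none, then $x$ and all the $y_\xi$ lie in $\Omega^\circ$. Assume that there are some.

By sparseness, a nonzero vector is orthogonal to the normals of all the walls near $x$. It is not proportional to $x$, since $x$ lies on no wall. After rescaling, it has the form $\xi_0-\kappa x$ with $\xi_0\in x^\perp$, $|\xi_0|=1$ and $\kappa\geq0$. Write the normal of a wall near $x$ as $w=ax-g$, where $a=(x,w)>0$ and $g\in x^\perp$. Then
\begin{equation}\label{near}
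\begin{gathered}
|g|^2=1+a^2,\qquad\langle\xi_0,g\rangle=\kappa a,\\
(y_\xi,w)=a\cosh2s+\langle\xi,g\rangle\sinh2s.
\end{gathered}
\end{equation}

(i) By (\ref{near}), $(y_{\xi_0},w)\geq(x,w)\cosh2s$ for every wall near $x$. Hence $y_{\xi_0}\in\Omega$. If $y_{\xi_0}\notin\Omega^\circ$, then the wall closest to $y_{\xi_0}$ is near $x$. In that case, passing from $x$ to $y_{\xi_0}$ multiplies $\min_w(\cdot,w)$ by at least $\cosh2s>1$. This minimum is at most $\sinh s$ on $\Omega\setminus\Omega^\circ$, so finitely many such steps lead to a point of $\Omega^\circ$.

(ii) Now $a>\sinh s$ for every wall near $x$. By (\ref{near}),
$$
\kappa^2\leq1+a^{-2}<\coth^2s.
$$
Write $\kappa=\coth s\cos\psi$ with $0\leq\psi\leq\pi/2$, and let $\theta\in[0,\pi]$ be the angle between $\xi$ and $\xi_0$. Neither angle depends on the wall. Decomposing $\xi$ and $g$ along $\xi_0$ and its orthogonal complement, we obtain
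\begin{align*}
\langle\xi,g\rangle&\geq\kappa a\cos\theta-\sin\theta\sqrt{1+a^2-\kappa^2a^2}\\
&\geq a\Bigl(\kappa\cos\theta-\sin\theta\sqrt{\coth^2s-\kappa^2}\Bigr)=a\coth s\,\cos(\theta+\psi).
\end{align*}
Define $\epsilon\in(0,\pi/2)$ by $\cos\epsilon=\tanh^2s$. If $|\theta+\psi-\pi|\geq\epsilon$, then $\cos(\theta+\psi)\geq-\tanh^2s$, and therefore
$$
(y_\xi,w)\geq a(\cosh2s-\tanh s\,\sinh2s)=a>\sinh s
$$
for all the walls near $x$ at once. Thus $y_\xi\in\Omega^\circ$ unless $\theta$ lies in a fixed interval of length $2\epsilon$.

By (\ref{s}),
$$
\epsilon\leq2\tan\frac\epsilon2=\frac2{\sqrt{\cosh2s}}\leq\frac1{4\sqrt{m-1}}.
$$
For $\xi$ uniformly distributed on the unit sphere of $\RR^m$, the angle $\theta$ has density $I^{-1}\sin^{m-2}\theta$, where $I=\int_0^\pi\sin^{m-2}\theta\,d\theta$. Wallis's formula gives
$$
I^2\geq I\int_0^\pi\sin^{m-1}\theta\,d\theta=\frac{2\pi}{m-1}.
$$
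So the proportion of excluded directions is at most $2\epsilon/I\leq1/\sqrt{8\pi}<1/5$.
\end{proof}

\begin{proposition}\label{transitive}
A congruence subgroup $\Gamma\subset\Spin(N)$ which preserves a sparse arrangement acts transitively on its chambers.
\end{proposition}

\begin{proof}
Let $U$ be the image of $\Omega^\circ$ in $\Gamma\backslash\HH$, let $\chi$ be its characteristic function, and let $u$ be its volume. By Lemma \ref{escape}, $u>0$ and $A_{2s}\chi>4/5$ on $U$. Apply Proposition \ref{gap} to $\chi-u$ with $t=2s$. Since $2\exp(-s/2)\leq2\cdot128^{-1/4}<3/5$, we get
$$
\tfrac45\,u<\int\chi\cdot A_{2s}\chi\leq u^2+\tfrac35\,u(1-u).
$$
Hence $u>1/2$. This holds for every chamber, so the images of any two chambers $\Omega,\Omega'$ in $\Gamma\backslash\HH$ meet. Then $\gamma\Omega$ meets $\Omega'$ for some $\gamma\in\Gamma$, and so $\gamma\Omega=\Omega'$.
\end{proof}

\section{Lagrangian fibrations via monodromy}

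We return to an irreducible symplectic variety $V$ and put $N=\Pic V\otimes\QQ$, $m=\rho-1$ and $\HH=\{x\in\Pos(V)\mid q(x)=1\}$. We identify walls and chambers with their intersections with $\HH$.

\begin{lemma}\label{hadamard}
The set of walls is locally finite. It is sparse if $\rho\geq3$ and
\begin{equation}\label{bound}
D(V)>\bigl(2^{21}(\rho-2)^3\mu\bigr)^\rho.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\HH$, the form $\|R\|_x^2=2(R,x)^2-q(R)$ is positive definite, and its determinant on $N_1(V)$ is $D(V)$. If $R\in\RRR(V)$ and the wall $R^\perp$ is at distance $t$ from $x$, then
$$
\|R\|_x^2=|q(R)|(2\sinh^2t+1)\leq\mu\cosh2t.
$$
This proves local finiteness. Suppose that $\rho$ linearly independent vectors of $\RRR(V)$ define walls near $x$. They span a sublattice of finite index in $N_1(V)$, so Hadamard's inequality gives $D(V)\leq(\mu\cosh6s)^\rho$. Since $\cosh6s\leq\exp(6s)=2^{21}(\rho-2)^3$, this contradicts (\ref{bound}).
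\end{proof}

The next lemma is a standard consequence of Theorem \ref{mbm} (iii).

\begin{lemma}\label{cusp}
Every nonzero isotropic class $l\in\Pic V$ in the closure of $\Pos(V)$ lies in the closure of a chamber.
\end{lemma}

\begin{proof}
Let $R\in\RRR(V)$ with $(l,R)\neq0$, and let $y\in\HH\cap R^\perp$. Apply the Cauchy--Schwarz inequality in the negative definite space $y^\perp$ to $R$ and $l-(l,y)y$. It gives
$$
1\leq|(l,R)|\leq(l,y)\sqrt\mu.
$$
So every wall meeting the horoball $\{y\in\HH\mid(l,y)<\mu^{-1/2}\}$ contains $l$. Choose $x$ in this horoball and on no wall. The points $(x+\tau l)/\sqrt{1+2\tau(l,x)}$, $\tau\geq0$, remain in the horoball and lie on no wall containing $l$. Hence the vectors $x+\tau l$ all lie in one chamber, whose closure contains $l$.
\end{proof}

\begin{theorem}\label{main}
Let $V$ be an irreducible symplectic variety of Picard number $\rho\geq3$ which satisfies (\ref{bound}). Then:

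(i) Every irreducible symplectic variety birational to $V$ is isomorphic to $V$.

(ii) Every rational Lagrangian fibration on $V$ has the form $f\circ g$, where $g$ is a birational self-map of $V$ and $f$ is a regular Lagrangian fibration on $V$.

(iii) Let $l\in\Pic V$ be a primitive isotropic class in the closure of $\Pos(V)$. For every $n\geq1$, there is a nef primitive isotropic class congruent to $l$ modulo $n$.

(iv) If $\Pic V$ is isotropic, then $V$ has infinitely many regular Lagrangian fibrations.
\end{theorem}

\begin{proof}
Fix $n\geq1$ and let $\Gamma$ be the group given by Lemma \ref{csp}. It preserves the set of walls by Theorem \ref{mbm} (i). By Lemma \ref{hadamard} and Proposition \ref{transitive}, it acts transitively on the chambers.

(i) Let $\phi:V\dashrightarrow W$ be birational. Then $\phi^*$ is admissible, so $\phi^*\Amp(W)$ is a chamber. Choose $\gamma\in\Gamma$ taking it to $\Amp(V)$. By Theorem \ref{torelli} (ii), $\gamma\phi^*$ is induced by an isomorphism $j:V\to W$.

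(ii) Let the given map be $f'\circ\phi$, where $f'$ is a Lagrangian fibration on $W$. Take $f=f'\circ j$ and $g=j^{-1}\circ\phi$.

(iii) By Lemma \ref{cusp}, $l$ lies in the closure of a chamber. If $\gamma\in\Gamma$ takes this chamber to $\Amp(V)$, then $\gamma l$ is nef and $\gamma l\equiv l\pmod n$.

(iv) An isotropic lattice of rank at least $3$ has infinitely many primitive isotropic vectors. Any finite set of them is pairwise incongruent modulo a large $n$. So (iii) gives infinitely many nef primitive isotropic classes, and each defines a Lagrangian fibration by Theorem \ref{syz}. The sum of two distinct such classes is nef of positive square, hence big. Thus they cannot both be trivial on the generic fiber of one fibration, and the fibrations are distinct.
\end{proof}

In Picard number $2$, an elementary argument suffices for the existence of a fibration.

\begin{proposition}\label{ranktwo}
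If $\rho=2$, $\Pic V$ is isotropic and $D(V)\geq\iota^2\mu^4/4$, then $V$ has a regular Lagrangian fibration.
\end{proposition}

\begin{proof}
Suppose that $R_1,R_2\in\RRR(V)$ are linearly independent. The numbers $p=\iota|(R_1,R_2)|$ and $b=\iota^2q(R_1)q(R_2)$ are integers, and $0<b\leq\iota^2\mu^2$. As the binary form $q$ is isotropic, $p^2-b=k^2$ for an integer $k\geq1$. Then $p\geq k+1$, so $2k<b$ and
$$
D(V)\leq k^2/\iota^2<\iota^2\mu^4/4,
$$
a contradiction. So there is at most one wall, and the nef cone contains one of the two boundary rays of $\Pos(V)$. These rays are rational, and Theorem \ref{syz} applies.
\end{proof}

\begin{corollary}\label{finite}
For each $d$ there is a finite set of lattices with the following property. Let $V$ be an irreducible symplectic variety of dimension $2d$ with $b_2(V)\geq5$ whose Picard lattice is not isometric to one of them. Then $V$ has a regular Lagrangian fibration if and only if $\Pic V$ is isotropic.
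\end{corollary}

\begin{proof}
By \cite{EM}, Corollary 1.3, which builds on \cite{EFGMS}, such varieties form finitely many deformation classes. Fix one. If $\Pic V$ is isotropic and $V$ has no regular Lagrangian fibration, then $|\det\Pic V|$ is bounded by Theorem \ref{main}, Proposition \ref{ranktwo} and (\ref{compare}). There are finitely many integral lattices of bounded rank and determinant.
\end{proof}

\begin{corollary}\label{hilb}
Let $S$ be a K3 surface of Picard number $r$, let $d\geq2$, and assume that $\Pic\Sdd$ is isotropic. Suppose that
$$
|\det\Pic S|>\begin{cases}(d-1)(d+3)^2/8&\text{if }r=1,\\[2pt]
2(d-1)\bigl(2^{20}(r-1)^3(d+3)\bigr)^{r+1}&\text{if }r\geq2.\end{cases}
$$
Then there are a K3 surface $M$ and $\alpha\in\Br(M)$ such that $\Sdd$ is isomorphic to a moduli space of stable $\alpha$-twisted sheaves of pure dimension $1$ on $M$, and the support map is a regular Lagrangian fibration $\Sdd\to\PP^d$. Moreover, assertions (i) and (ii) of Theorem \ref{main} hold for $\Sdd$.
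\end{corollary}

Since $r\leq20$, these bounds are at most $Cd^{\,r+2}$ for an absolute constant $C$.

\begin{proof}
By Theorem \ref{bm}, it is enough to prove assertion (i) of Theorem \ref{main}, which implies (ii) as before. For $r\geq2$, the hypothesis is exactly (\ref{bound}), by (\ref{det}) and Theorem \ref{bht} (ii).

For $r=1$ (compare \cite{QS}), write $\Pic S=\ZZ H$. Isotropy means that $(2d-2)H^2=k^2$ for an integer $k\geq1$. Let $R=bH+\frac{j}{2d-2}e\in\RRR(\Sdd)$. If $b\neq0$, then $q(R)<0$ forces $|j|\geq k|b|+1$, so
$$
2k<j^2-k^2b^2=-(2d-2)q(R)\leq(d-1)(d+3).
$$
This gives $H^2<(d-1)(d+3)^2/8$, a contradiction. So $e^\perp$ is the only possible wall. The class $2e$ is effective on every symplectic birational model, hence $(e,\cdot)$ is positive on the ample cone of that model. All these ample cones therefore give the same chamber, and Theorem \ref{torelli} applies.
\end{proof}

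\section{Varieties without regular fibrations}

We now show that the exponents in the above bounds cannot be lowered.

\begin{theorem}\label{sharp-hilb}
There is $c>0$ with the following property. For each $r\in\{1,2,3,4\}$ and infinitely many $d$, there is a K3 surface $S$ of Picard number $r$ with $|\det\Pic S|\geq cd^{\,r+2}$ such that $\Sdd$ has a rational Lagrangian fibration but no regular one.
\end{theorem}

The construction uses the following quadratic forms in $x$ and $y=(y_1,\dots,y_{r-1})$:
$$
P_1=x^2,\quad P_2=2x^2-y_1^2,\quad P_3=3x^2-y_1^2-y_2^2,\quad P_4=P_3-33y_3^2.
$$
Let $K=\ZZ^{r+1}$ with the form $F=P_r(x,y)-z^2$, and write $F(\cdot,\cdot)$ for the bilinear form with $F(u,u)=F(u)$. The form $F$ is isotropic: take $y_3=0$ and all the other coordinates equal to $1$.

\begin{lemma}\label{zeros}
Let $l=(x,y,z)\in K$ be primitive with $F(l)=0$. Let $k$ be a power of $2$ and $n$ a power of $3$, and put $L=k\ZZ\times\ZZ^{r-1}\times\frac1n\ZZ$. Then:

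(i) $4\nmid x$ and $3\nmid z$.

(ii) There is $R\in L$ with $F(R,l)=-1/n$.

(iii) There is an absolute constant $c_0$ such that every point of the Euclidean space $(l^\perp\otimes\RR)/\RR l$, with the form $-F$, is within distance $c_0$ of the image of $L\cap l^\perp$.
\end{lemma}

\begin{proof}
(i) If $4\mid x$, then $\sum y_i^2+z^2\equiv0\pmod8$. There are at most four squares in this sum, so all of them are even, contradicting primitivity. If $3\mid z$, then $9\mid P_r(x,y)$. For $r\leq2$, reduction modulo $3$ shows that $3$ divides all the coordinates. For $r\geq3$, it shows that $3$ divides $y_1$ and $y_2$. Then $3\mid x^2+y_3^2$, where $y_3=0$ if $r=3$, and again $3$ divides all the coordinates.

(ii) We must show that no prime $p$ divides all the integers $nF(R,l)$, $R\in L$. Such a $p$ divides $z$, so $p\neq3$. If $p=2$, then $z$ and the $y_i$ are even, and $F(l)=0$ forces $x$ to be even. If $p\geq5$, then $p$ divides every coordinate except possibly $y_3$, and then $p^2\mid33y_3^2$, so $p\mid y_3$. Both cases contradict primitivity.

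(iii) The lattice $\bar K=(K\cap l^\perp)/\ZZ l$ is integral and definite of rank at most $3$, and $|\det\bar K|\leq|\det K|\leq99$. There are finitely many such lattices, so their covering radii are bounded. Since $\gcd(x,k)$ divides $2$, for every $u\in K\cap l^\perp$ there is $j\in\ZZ$ such that the first coordinate of $2u+jl$ is divisible by $k$. Hence the image of $L\cap l^\perp$ contains $2\bar K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp-hilb}]
Fix a power $h$ of $3$ such that $(h-1)^2/4\geq4+c_0^2$. Let $\Delta$ be any power of $3$, let $k$ be the power of $2$ with $\Delta/2<k\leq\Delta$, and put $d=\Delta h^2+1$. By \cite{Mor}, Corollary 2.9, there is a K3 surface $S$ whose Picard lattice is $k\ZZ\times\ZZ^{r-1}$ with the even form $2\Delta P_r$. Then
$$
|\det\Pic S|\geq(2\Delta)^rk^2\geq cd^{\,r+2},
$$
where $c$ depends only on $h$.

For $C\in\Pic S\otimes\QQ$ and $\tau\in\QQ$, identify $C-\tau e$ with $(C,h\tau)\in K\otimes\QQ$. Then $q=2\Delta F$. In particular, $\Pic\Sdd$ is isotropic, and Theorem \ref{bm} gives a rational Lagrangian fibration. Moreover, $N_1(\Sdd)$ contains the lattice $L$ of Lemma \ref{zeros} with $n=\Delta h$.

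Suppose that there is a regular Lagrangian fibration. Then some primitive isotropic vector $l=(x,y,z)\in K$ is nef. By adding $d-1$ fixed general points to the points of a curve in $S$, we see that $(x,y)$ is nef on $S$. So $l_0=(x,y,0)$ is nef on $\Sdd$. We have $F(l_0)=F(l,l_0)=z^2\geq1$.

Take $R\in L$ as in Lemma \ref{zeros} (ii) and write
$$
R=\lambda l-\frac1{nz^2}\,l_0+u,\qquad F(u,l)=F(u,l_0)=0.
$$
By Lemma \ref{zeros} (iii), we can add to $R$ a vector of $L\cap l^\perp$ so that $F(u)\geq-c_0^2$. Next we add multiples of $kl\in L$, which leaves $u$ unchanged. Exactly $h$ consecutive multiples give $1\leq\lambda<1+hk$. Since $kz$ is prime to $h$, they shift the last coordinate $\zeta$ of $R$ by all the residues modulo $h$. For one of them, therefore, the distance from $\zeta$ to $h\ZZ$ is at least $(h-1)/2$. For this choice,
\begin{equation}\label{signs}
F(R,l)=-\frac1n<0<\lambda z^2-\frac1n=F(R,l_0),
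\end{equation}
and, as $\lambda<1+hk\leq2n$,
$$
F(R)\geq-\frac{2\lambda}n+F(u)\geq-4-c_0^2\geq-\frac{(h-1)^2}4.
$$

Write $R=C-\tau e$, so that $\tau=\zeta/h\in\frac1{2d-2}\ZZ$. From $v=(1,0,1-d)$ and $e=\pm(1,0,d-1)$, we see that $a=R+\tau'v$ lies in $\Lambda(\Sdd)$ for some $\tau'\equiv\pm\tau\pmod\ZZ$ with $|\tau'|\leq1/2$. Then $|(a,v)|\leq d-1$. Also $h|\tau'|\geq(h-1)/2$, so
$$
a^2=2\Delta\bigl(F(R)+(h\tau')^2\bigr)\geq0.
$$
Now (\ref{signs}) contradicts Theorem \ref{bht} (i).
\end{proof}

For type $\Kd$, the bound of Proposition \ref{ranktwo} is $(d-1)^2(d+3)^4/16$, and the bound (\ref{bound}) is of order $d^\rho$. The last proposition shows that both orders are attained. In particular, unlike for K3 surfaces, no lower bound on the Picard number guarantees a regular fibration in all dimensions.

\begin{proposition}\label{sharp-type}
There is $c>0$ with the following property. For each $\rho$ with $2\leq\rho\leq21$ and infinitely many $d$, there is a variety $V$ of type $\Kd$ and Picard number $\rho$ such that $\Pic V$ is isotropic, $V$ has no regular Lagrangian fibration, and
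$$
D(V)\geq cd^6\ \text{ if }\rho=2,\qquad D(V)\geq cd^\rho\ \text{ if }\rho\geq3.
$$
\end{proposition}

\begin{proof}
For $\rho=3,4$, use Theorem \ref{sharp-hilb} and (\ref{det}). For the other values we prescribe $\Lambda(V)$.

Let $\Lambda$ be an even lattice of signature $(2,\rho-1)$ which has rank $3$ or has a cyclic discriminant group. Let $v\in\Lambda$ be primitive with $v^2=2d-2>0$. By \cite{N-1}, Corollary 1.12.3, $\Lambda$ embeds primitively into $\tilde\Lambda$. All the primitive vectors of square $2d-2$ in $\tilde\Lambda$ are equivalent under $O(\tilde\Lambda)$. Choose a very general period in $\Lambda^\perp\otimes\CC$. The surjectivity of the period map and the projectivity criterion \cite{Hu} give a variety $V$ of type $\Kd$ with $(\Lambda(V),v)\simeq(\Lambda,v)$. By Theorem \ref{mbm} (ii), and after changing the sign of the marking if necessary, we can arrange that $\Amp(V)$ meets any given nonempty open set of vectors of positive square in $(\Lambda\cap v^\perp)\otimes\RR$.

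Let $\rho=2$, and let $n=d-1\geq4$ be even. Take $\Lambda$ with basis $v,a_1,a_2$ and Gram matrix
$$
\begin{pmatrix}2n&n-1&n-1\\n-1&0&b\\n-1&b&0\end{pmatrix},\qquad b=-\frac{n(n-2)^2}4.
$$
Put $j=(n-1)^2$. The projections $R_1,R_2$ of $a_1,a_2$ to $v^\perp\otimes\QQ$ satisfy $2nq(R_i)=-j$ and $2n(R_1,R_2)=-(j^2+1)/2$. Their Gram determinant is $-\bigl((j^2-1)/(4n)\bigr)^2$. Hence $\Lambda$ has signature $(2,1)$, $\Pic V$ is isotropic, and $D(V)\sim d^6/16$. Choose $V$ with an ample class between the rays $R_1^\perp$ and $R_2^\perp$ of the positive cone. By Theorem \ref{bht} (i), the whole nef cone lies between these rays, so it contains no nonzero isotropic class.

Let $5\leq\rho\leq21$. Take $\Lambda$ with basis $f_1,f_2,g_1,\dots,g_{\rho-1}$ and Gram matrix $2kG+J$, where $k$ is large, $G=\operatorname{diag}(1,1,-1,\dots,-1)$, and $J$ has entries $1$ next to the main diagonal and $0$ elsewhere. Deleting the first row and the last column gives a minor equal to $1$, so the discriminant group is cyclic. Put
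$$
v=3f_1+4f_2,\qquad a_i^\pm=f_1+f_2\pm g_i,
$$
and let $\Pi$ be the cone in $v^\perp\otimes\RR$ defined by the inequalities $(a_i^\pm,\cdot)\geq0$.

As $k\to\infty$, the form divided by $2k$ tends to $G$. For the form $G$ we have $(a_i^\pm)^2=1$, $(a_i^\pm,v)=7$ and $v^2=25$, and $\Pi$ consists of the vectors
$$
t\,\frac{4f_1-3f_2}5+\sum y_ig_i,\qquad|y_i|\leq\frac t5.
$$
This cone has nonempty interior. Its nonzero vectors have positive square, because $\rho-1<25$. These two properties of $\Pi$, and the inequalities $(a_i^\pm)^2>0$ and $|(a_i^\pm,v)|<v^2/2$, persist for large $k$.

Choose $V$ with an ample class in the interior of $\Pi$. By Theorem \ref{bht} (i), the nef cone is contained in $\Pi$, so $V$ has no regular Lagrangian fibration. The lattice $\Pic V$ is isotropic by Meyer's theorem. Finally, $d=25k+13$, and by (\ref{det}), $D(V)\sim(2k)^{\rho+1}/(50k)$ is of order $d^\rho$.
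\end{proof}

\end{document}
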